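\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{lmov}{Theorem (LMOV conjecture \cite{LP,LPZ})}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mob}{mob}

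\title{The Labastida-Mari\~no-Ooguri-Vafa Structure\\ for All Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Peng suggested that their theorem on the LMOV conjecture might extend from $\fsl_N$ to other simple Lie algebras. We prove such an extension, at fixed rank, for every complex simple Lie algebra, all irreducible representations and every framed link. For a zero-framed knot, the LMOV transformation can be applied a second time without losing integrality, which imposes further divisibility conditions on the original LMOV integers. We also make the vanishing of these integers at large genera effective for all links, with a bound that is attained for positive braids.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Large $N$ duality relates Chern-Simons theory on $S^3$ to open topological strings on the resolved conifold. It led Labastida, Mari\~no, Ooguri and Vafa \cite{OV,LMV,LM} to predict that the colored HOMFLY-PT invariants of a link are governed by a family of integers. Mari\~no and Vafa \cite{MV} extended this prediction, the LMOV conjecture, to framed links. Liu and Peng \cite{LP} treated zero framing, and Liu, Peng and Zhu \cite{LPZ} recently gave a proof for all framings. Analogues for the Kauffman polynomial were formulated in \cite{Mar,CC}.

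All these statements are built on the vector representation of a classical Lie algebra. The extension to a general simple Lie algebra was raised in \cite[\S3.4.1]{LP}. There one has neither the skein relation nor the Hecke algebra, on which the proofs just mentioned depend. In this paper we show that the integrality nevertheless holds for every simple Lie algebra and every irreducible representation. We also sharpen the conclusions of \cite{LP,LPZ} in their original setting.

\subsection{Labastida-Mari\~no-Ooguri-Vafa conjecture}\label{sec:lmov}

Throughout the paper,
\[
 v=q^{1/2},\qquad [n]=v^n-v^{-n},\qquad z=[1],\qquad \cA=\Z[v^{\pm1}].
\]
Our $q,t$ are the inverses of those in \cite{LP}. Let $\cL=\cK_1\cup\dots\cup\cK_L$ be a framed oriented link. Its linking matrix $(l_{\alpha\beta})$ has the framings on the diagonal. For a tuple of partitions $\vec A=(A^1,\dots,A^L)$, let $W_{\vec A}(q,t)$ be the zero-framed unreduced colored HOMFLY-PT invariant multiplied by $\prod_\alpha((-1)^{|A^\alpha|}v^{\kappa_{A^\alpha}})^{l_{\alpha\alpha}}$. Define $Z$, $f_{\vec A}$ and $P_{\vec B}$ by
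\begin{gather}
 Z(x)=\sum_{\vec A}W_{\vec A}\,s_{\vec A}(x),\qquad
 \Log Z(x)=\sum_{\vec A\ne0}f_{\vec A}\,s_{\vec A}(x),\label{eq:Z}\\
 f_{\vec A}=\sum_{\vec B}P_{\vec B}\prod_\alpha M_{A^\alpha B^\alpha},\qquad
 M_{AB}=\sum_\mu\frac{\chi_A(C_\mu)\chi_B(C_\mu)}{\mathfrak z_\mu}\,[\mu].\label{eq:P}
\end{gather}
Here $\Log$ is the plethystic logarithm; the remaining notation is recalled in Section \ref{sec:prelim}.

\begin{lmov}
For every $\vec B\neq0$ there is a finite expansion
\begin{equation}\label{eq:N}
 P_{\vec B}(q,t)=\sum_{g\ge0}\sum_{Q\in\Z/2}N_{\vec B;g,Q}\,z^{2g-2}t^Q,\qquad N_{\vec B;g,Q}\in\Z .
\end{equation}
\end{lmov}

The polynomial $z^2P_{\vec B}$ vanishes at $t^{1/2}=\pm1$. So for the single Lie algebra $\fsl_N$, where $t=q^N$, the theorem gives
\begin{equation}\label{eq:fixed}
 z\,P_{\vec B}\in\Z[v^{\pm1}].
\end{equation}
This is the form of the statement that makes sense for any Lie algebra. Our results, stated precisely in Section \ref{sec:main}, are as follows.
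\begin{itemize}
\item Property \eqref{eq:fixed} holds for every simple Lie algebra, with arbitrary irreducible representations in place of the vector representation. The residue at $v=1$ is given by an explicit formula (Theorem \ref{thm:1}).
\item On a component with zero framing and zero linking numbers, a second factor $M_{AB}$ can be removed (Theorem \ref{thm:2}). This applies to every zero-framed knot.
\item The integers in \eqref{eq:N} vanish when $2g-2$ exceeds an explicit function of a braid diagram, of quadratic growth in the colors. The bound is attained for positive braids (Theorem \ref{thm:3}).
\end{itemize}
Theorems \ref{thm:1} and \ref{thm:2} have no variable $t$. They neither use nor reprove the two-variable statement \eqref{eq:N}.

\subsection{Main ideas of the proof}

\begin{itemize}
\item If the $R$-matrix is replaced by its Cartan part, the partition function becomes a quadratic twist of a plethystic exponential. For such series, \eqref{eq:fixed} is a theorem of Kontsevich and Soibelman \cite{KS}.

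\item The main new point is that the rest of the $R$-matrix only multiplies this abelian series by a power series over $\cA$. To see this, we compute graded traces on Verma modules. Each term of the state sum then becomes a $q$-difference operator of infinite order with coefficients in $\cA$. A parity argument on the diagram shows that only integer powers of $q$ occur as shifts, and such a shift changes the abelian series by an integral factor. For $\fsl_2$, the $R$-matrix on Verma modules is used in \cite{Roz,GW}. Parity properties of quantum invariants are central in \cite{Le,HL}.

\item For Theorem \ref{thm:2} we approximate the invariant, as a function of one color, by characters. This is the idea of Habiro's cyclotomic expansion \cite{Hab}, carried out for $\mathfrak{gl}_N$ by Beliakova and Gorsky \cite{BG}.

\item For Theorem \ref{thm:3} we estimate the operator norm of a cabled crossing at real $v>1$. Earlier degree bounds are due to Morton \cite{Mor} for uncolored links and to van der Veen \cite{vdV} for one-column colors.
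\end{itemize}

Section \ref{sec:prelim} collects facts on symmetric functions and power series. Section \ref{sec:setup} defines the invariants and states the results. Section \ref{sec:verma} develops the state sum, and Sections \ref{sec:pf1}--\ref{sec:pf3} prove the three theorems.

\section{Preliminary}\label{sec:prelim}

\subsection{Partitions and symmetric functions}

A partition $\mu$ has size $|\mu|$, length $\ell(\mu)$ and transpose $\mu^t$. Put $[\mu]=\prod_i[\mu_i]$, and let $\mathfrak z_\mu$ be the order of the centralizer of a permutation in the class $C_\mu$. The Schur functions are $s_A=\sum_\mu\chi_A(C_\mu)p_\mu/\mathfrak z_\mu$. We write
\[
 A\cdot B=\sum_iA_iB_i,\qquad \kappa_A=A\cdot A-A^t\cdot A^t,
\]
and $s_{\vec A}(x)=\prod_\alpha s_{A^\alpha}(x^\alpha)$, $\|\vec A\|=\sum_\alpha|A^\alpha|$.

\subsection{Infinite series}

We use power series in finitely many variables with coefficients in $\Q(v)[G]$, where $G$ is a lattice with elements written $e^\xi$. For symmetric functions, the number of variables is taken as large as the degree under consideration. The operation $\psi_k$ raises $v$, $e^\xi$ and all other variables to the $k$-th power. With $\mob$ the M\"obius function, set
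\[
 \Exp f=\exp\sum_{k\ge1}\frac{\psi_kf}{k},\qquad
 \Log F=\sum_{k\ge1}\frac{\mob(k)}{k}\,\psi_k\log F .
\]
The notation $Z(y/z^j)$ stands for the substitution $p_k(x)\mapsto p_k(y)/[k]^j$, which commutes with every $\psi_k$. By orthogonality of characters, \eqref{eq:Z} and \eqref{eq:P} are equivalent to
\begin{equation}\label{eq:Logy}
 \Log Z(y/z)=\sum_{\vec B\ne0}P_{\vec B}\,s_{\vec B}(y).
\end{equation}

Let $\cA'$ be obtained from $\cA$ by inverting all $[n]$, $n\ge1$. These elements are monic up to powers of $v$, so
\begin{equation}\label{eq:gauss}
 \cA'\cap\Q[v^{\pm1}]=\cA .
\end{equation}
We call a series \emph{integral} if its coefficients lie in $\cA[G]$.

\begin{lemma}\label{lem:exp}
$\Exp$ and $\Log$ preserve integral series. They also preserve series with coefficients in $\cA'[G]$.
\end{lemma}

\begin{proof}
The first claim follows from $\Exp(\sum a_mm)=\prod(1-m)^{-a_m}$, where $m$ runs over monomials in $v$, $e^\xi$ and the other variables, and $a_m\in\Z$. For the second, the result has coefficients in $\Q\otimes\cA'[G]$, and the same product formula shows that their expansions at $v=0$ have integer coefficients.
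\end{proof}

The next lemma is a case of \cite[\S6.1, Theorem 9]{KS}. The Appendix gives a short proof, together with a formula that we need for the residue.

\begin{lemma}[Kontsevich-Soibelman]\label{lem:KS}
Let $C$ be a symmetric integer $r\times r$ matrix. Let $\Omega^\#$ be obtained from $\Omega=\Exp((u_1+\dots+u_r)/z)$ by multiplying each monomial $u^{\mathbf k}$ by $(-v)^{\mathbf k^TC\mathbf k}$. Then $z\Log\Omega^\#\in\cA[[u_1,\dots,u_r]]$.
\end{lemma}

\section{The LMOV structure for a simple Lie algebra}\label{sec:setup}

\subsection{Quantum groups}

Let $\fg$ be a complex simple Lie algebra with weight lattice $X$, root lattice $\Gamma$, simple roots $\gamma_i$ and Weyl group $\mathsf W$. Let $\Gamma_+=\sum\Z_{\ge0}\gamma_i$, and let $\rho$ be half the sum of the positive roots. Normalize the invariant form so that short roots have square length $2$. Then
\[
 (X,\Gamma)\subset\Z,\qquad (\gamma,\gamma)\in2\Z\quad(\gamma\in\Gamma).
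\]
Let $U$ be the quantized enveloping algebra over $\Q(v)$, with generators $E_i,F_i$ and $K_\gamma$, $\gamma\in\Gamma$. The element $K_\gamma$ acts on a weight space $V_\xi$ by $v^{(\gamma,\xi)}$, and
\[
 \Delta(E_i)=E_i\otimes1+K_{\gamma_i}\otimes E_i,\qquad
 \Delta(F_i)=F_i\otimes K_{-\gamma_i}+1\otimes F_i .
\]
Let $U_\cA$ be the $\cA$-subalgebra generated by the divided powers and the $K_\gamma$, and let $U_\cA^\pm$ be its positive and negative parts.

We use the following standard facts about the quasi-$R$-matrix $\Theta$; see \cite[Chapters 4, 32, 41]{Lus} and \cite[Chapters 7, 8]{Jan}. With a bar denoting the bar involution,
\begin{equation}\label{eq:inter}
 \Delta(u)\,\Theta=\Theta\,\overline\Delta(u),\qquad\Theta^{-1}=\overline\Theta .
\end{equation}
Moreover
\begin{equation}\label{eq:PBW}
 \Theta^{\pm1}=\sum_{\mathbf n}F^\pm_{\mathbf n}\otimes\pi_{\mathbf n}E^\pm_{\mathbf n},\qquad
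 \pi_{\mathbf n}=\prod_{\theta>0}\prod_{j=1}^{n_\theta}\big[j(\theta,\theta)/2\big].
\end{equation}
Here $\mathbf n=(n_\theta)$ runs over tuples of non-negative integers indexed by the positive roots. For each sign, the $F^\pm_{\mathbf n}$ form an $\cA$-basis of $U^-_\cA$. The element $E^\pm_{\mathbf n}\in U_\cA^+$ has weight $\sum n_\theta\theta$, and $F^\pm_{\mathbf n}$ has the opposite weight.

The irreducible module of dominant highest weight $\lambda$ is $V(\lambda)$, with character $\ch_\lambda$. For $f\in\Q(v)[X]$, let $f(q^\eta)$ be its image under $e^\xi\mapsto q^{(\xi,\eta)}$. Thus $\dim_qV(\lambda)=\ch_\lambda(q^\rho)$.

\subsection{Quantum group invariants of links}

Let $\tau$ be the flip, and let $\mathcal D$ act on $V_\xi\otimes V'_{\xi'}$ by $v^{(\xi,\xi')}$. Positive and negative crossings act by
\begin{equation}\label{eq:R}
 \tau\,\mathcal D\,\Theta^{-1}\qquad\text{and}\qquad\Theta\,\mathcal D^{-1}\tau .
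\end{equation}
By Alexander's theorem and stabilization, $\cL$ is the closure of a braid $\beta$ with the blackboard framing. Color $\cK_\alpha$ by a finite-dimensional module $V_\alpha$. The Reshetikhin-Turaev invariant \cite{RT} is
\[
 J_\cL(V_1,\dots,V_L)=\tr\big((K_{-2\rho}\otimes\dots\otimes K_{-2\rho})\,\beta\big).
\]
It is multilinear in the characters of the colors. Suppose that the leftmost strand has color $V(\lambda)$. Then the partial trace over all other strands is the scalar $J_\cL/\dim_qV(\lambda)$.

\subsection{Chern-Simons partition function}

Fix dominant weights $\lambda_1,\dots,\lambda_L$ and put $V_\alpha=V(\lambda_\alpha)$. Let $S_AV_\alpha$ be the $U$-module whose character is that of the Schur functor $S_A$ applied to the corresponding $\fg$-module.

As in \cite{LP}, fractional powers of $v$ have to be removed. Choose any symmetric rational matrix $(c_{\alpha\beta})$ such that
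\[
 b_{\alpha\beta}:=l_{\alpha\beta}(\lambda_\alpha,\lambda_\beta)+c_{\alpha\beta}\in\Z .
\]
Writing $d_\alpha=|A^\alpha|$, define
\begin{equation}\label{eq:W}
 W_{\vec A}=(-1)^{\sum_\alpha b_{\alpha\alpha}d_\alpha}\,
 v^{\sum_{\alpha,\beta}c_{\alpha\beta}d_\alpha d_\beta}\,
 J_\cL(S_{A^1}V_1,\dots,S_{A^L}V_L).
\end{equation}
Then $Z$, $f_{\vec A}$ and $P_{\vec B}$ are defined by \eqref{eq:Z} and \eqref{eq:P}, without any change.

\begin{example}\label{ex:norm}
(1) Take the vector representation of $\fsl_N$ and $c_{\alpha\beta}=l_{\alpha\beta}/N$. Then \eqref{eq:W} is the invariant of Section \ref{sec:lmov} at $t=q^N$, multiplied by $t^{\sum l_{\alpha\alpha}d_\alpha/2}$.

(2) If all $\lambda_\alpha$ lie in $\Gamma$, we may take $c=0$, and the $b_{\alpha\alpha}$ are even. So $W_{\vec A}$ is just $J_\cL$. This covers all irreducible representations of $G_2$, $F_4$ and $E_8$, and the adjoint representation of every $\fg$.
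\end{example}

\subsection{Main results}\label{sec:main}

\subsubsection{Three theorems}

\begin{Theorem}\label{thm:1}
For all $\fg$, $\cL$, $\lambda_\alpha$ and $c$ as above, and all $\vec B\ne0$,
\[
 (q^{1/2}-q^{-1/2})\,P_{\vec B}\in\Z[q^{\pm1/2}].
\]
Its value at $v=1$ is given by \eqref{eq:res}, and depends only on $c$, the dimensions of the $V_\alpha$ and the parities of the $b_{\alpha\alpha}$. If $c=0$ and all $b_{\alpha\alpha}$ are even, then $P_{\vec B}\in\Z[q^{\pm1/2}]$ for $\|\vec B\|\ge2$.
\end{Theorem}

\begin{Theorem}\label{thm:2}
Suppose that $l_{1\beta}=c_{1\beta}=0$ for all $\beta$, including $\beta=1$. Define $\widehat P_{\vec B}$ by
\[
 P_{(A,B^2,\dots,B^L)}=\sum_{B^1}M_{AB^1}\,\widehat P_{(B^1,B^2,\dots,B^L)} .
\]
Then $\widehat P_{\vec B}\in\Z[q^{\pm1/2}]$ whenever $B^1\ne0$ and $\|\vec B\|\ge2$.
\end{Theorem}

The third theorem concerns the integers in \eqref{eq:N}. Present $\cL$ as a closed braid, now without any condition on the blackboard framing. Let $\cK_\alpha$ have $n_\alpha$ strands. For $\alpha\le\beta$, let $w^+_{\alpha\beta}$ and $w^-_{\alpha\beta}$ be the numbers of positive and negative crossings of $\cK_\alpha$ with $\cK_\beta$. Put
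\[
 r^\pm_{\alpha\beta}=w^\pm_{\alpha\beta}\quad(\alpha<\beta),\qquad
 r^\pm_{\alpha\alpha}=w^\mp_{\alpha\alpha}\pm l_{\alpha\alpha},
\]
and, for $\vec d=(d_1,\dots,d_L)$,
\[
 \Phi(\vec d)=\sum_{\alpha\le\beta}\Big(\max(r^+_{\alpha\beta},r^-_{\alpha\beta})\,d_\alpha d_\beta
 +\min(r^+_{\alpha\beta},r^-_{\alpha\beta})\min(d_\alpha,d_\beta)\Big)-\sum_\alpha(n_\alpha+1)d_\alpha .
\]

\begin{Theorem}\label{thm:3}
Let $d_\alpha=|B^\alpha|$. If $N_{\vec B;g,Q}\ne0$, then $2g-2\le\Phi(\vec d)$.

Suppose that the braid is positive, has at least two strands and contains every generator, and that $l_{\alpha\alpha}\ge w^+_{\alpha\alpha}$ for all $\alpha$. Then for every $\vec d$ with positive entries there is a non-zero $N_{\vec B;g,Q}$ with $|B^\alpha|=d_\alpha$ and $2g-2=\Phi(\vec d)$.
\end{Theorem}

In zero framing, the bound is thus attained for all non-split closures of positive pure braids on at least two strands. For zero-framed knots, see Remark \ref{rem:alt}.

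\subsubsection{An application to knot theory}

\begin{corollary}\label{cor}
Let $\cK$ be a zero-framed knot.
\begin{itemize}
\item[\rm(i)] For every simple $\fg$, every irreducible $V$ and every prime $p$,
\[
 J_\cK(\psi_pV)(v)\equiv J_\cK(V)(v^p)\pmod{[p]^2\cA}.
\]
\item[\rm(ii)] Let $|\mu|\ge2$ and $n_{\mu;g,Q}=\sum_B\chi_B(C_\mu)N_{B;g,Q}$. For every $N\ge2$, the Laurent polynomial $\sum_{g,Q}n_{\mu;g,Q}\,z^{2g}q^{NQ}$ is divisible by $z^2[\mu]$ in $\cA$. In particular,
\[
 \sum_Qn_{\mu;g,Q}\,Q^j=0\qquad\text{for }2g+j\le\ell(\mu)+1 .
\]
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{eq:P} and Theorem \ref{thm:2}, for $|\mu|\ge2$,
\[
 \sum_A\chi_A(C_\mu)f_A=[\mu]\sum_B\chi_B(C_\mu)P_B=[\mu]^2\sum_B\chi_B(C_\mu)\widehat P_B\in[\mu]^2\cA .
\]
For $\mu=(p)$, the left side is the difference of the two sides in (i). For the vector representation of $\fsl_N$ we get the divisibility in (ii).

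Now expand $\sum n_{\mu;g,Q}z^{2g}e^{Qs}$ as a power series in $z$ and $s$. Along the curves $z=2\sinh(h/2)$, $s=Nh$, it vanishes to order at least $\ell(\mu)+2$. These curves have infinitely many different slopes, so the series has no terms of lower total degree.
\end{proof}

Part (i) is an analogue of the Hecke lifting congruence of \cite{CLPZ,LPZ}.

\begin{example}
Take the two-dimensional representation of $\fsl_2$ and the zero-framed trefoil with Jones polynomial $q+q^3-q^4$. Its normalized three-dimensional invariant is $q^2+q^5-q^7+q^8-q^9-q^{10}+q^{11}$. One finds
\begin{align*}
 \widehat P_{(2)}&=2q^3+4q^4+7q^5+8q^6+7q^7+5q^8+2q^9+q^{10},\\
 \widehat P_{(1,1)}&=q^2+2q^3+5q^4+7q^5+8q^6+7q^7+4q^8+2q^9 .
\end{align*}
Both equal $36$ at $q=1$, so a third factor $M_{AB}$ cannot be removed.
\end{example}

\begin{example}
Take the zero-framed positive Hopf link, any $\fg$, non-zero $\lambda_1,\lambda_2\in\Gamma$ and $c=0$. Then
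\[
 P_{((1),(1))}=z^{-2}\dim_qV_2\,\big(\ch_{\lambda_1}(q^{\lambda_2+\rho})-\ch_{\lambda_1}(q^\rho)\big).
\]
At $q=1$ this is a positive multiple of $(\lambda_2,\lambda_2+2\rho)$. Hence $\widehat P_{((1),(1))}$ has a pole, and the hypothesis of Theorem \ref{thm:2} cannot be dropped for any $\fg$.
\end{example}

\section{Verma modules and the state sum}\label{sec:verma}

\subsection{The generic Verma module}

Let $\eta$ be an indeterminate weight. Let $\cB$ be the group ring of $\Gamma$ over $\cA$, with basis written $v^{(\gamma,\eta)}$, and let $\cB_0\subset\cB$ be the span of the elements $q^{(\gamma,\eta)}$. Let $\sM$ be the Verma module over $\Q(v)\otimes_\cA\cB$ with highest weight $\eta$ and highest weight vector $m$. It has the basis $\{F^+_{\mathbf n}m\}$, whose $\cB$-span is $\sM_\cB=\cB\,U^-_\cA m$. Setting $\eta=\xi\in X$ gives the usual Verma module $\sM(\xi)$.

We say that $x\in U$ has \emph{class} $\delta\in\Gamma/2\Gamma$ if all its matrix entries in this basis lie in $v^{(\delta,\eta)}\cB_0$. Classes add under multiplication.

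\begin{lemma}\label{lem:class}
The elements $K_\gamma$, $F^\pm_{\mathbf n}$ and $\pi_{\mathbf n}E^\pm_{\mathbf n}$ have classes $\gamma$, $0$ and $\sum n_\theta\theta$, respectively.
\end{lemma}

\begin{proof}
The first two claims are clear. By the commutation relation between $E_i$ and $F_j$, the entries of $E_i$ lie in $v^{(\gamma_i,\eta)}\,\Q(v)\otimes\cB_0$. So it suffices to show that $\pi_{\mathbf n}E^\pm_{\mathbf n}$ preserves $\sM_\cB$.

Take a second copy $\sM'$ with an independent highest weight, and put
\[
 \Lambda=\sM_\cB\otimes_\cA\sM'_\cB,\qquad\Lambda_0=\sM_\cB\otimes_\cA\cB m'.
\]
Let $u\in U^-_\cA$ be homogeneous. Each of $\Delta(u)$ and $\overline\Delta(u)$ has the form $1\otimes u+\sum u'\otimes K_\gamma u''$, where $u',u''\in U_\cA^-$ and $u''$ has smaller height than $u$. By induction on the height,
\[
 \Lambda=\Delta(U^-_\cA)\Lambda_0=\overline\Delta(U^-_\cA)\Lambda_0 .
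\]
Since $\Theta$ fixes $\Lambda_0$ pointwise, \eqref{eq:inter} gives $\Theta\Lambda=\Lambda$. Therefore, for $x'\in\sM'_\cB$,
\[
 \Theta^{\pm1}(m\otimes x')=\sum_{\mathbf n}F^\pm_{\mathbf n}m\otimes\pi_{\mathbf n}E^\pm_{\mathbf n}x'\in\Lambda .
\]
The vectors $F^\pm_{\mathbf n}m$ form a basis of $\sM_\cB$, so $\pi_{\mathbf n}E^\pm_{\mathbf n}x'\in\sM'_\cB$.
\end{proof}

\subsection{Graded traces as difference operators}

For $x\in U$ of weight zero, define a $\Q(v)$-linear map $T_x:\Q(v)[X]^{\mathsf W}\to\Q(v)[X]$ by
\[
 T_x(\ch V)=\sum_\xi\tr(x|V_\xi)\,e^\xi .
\]
For $\gamma\in\Gamma$, the ring automorphism $\sigma_\gamma:e^\xi\mapsto q^{(\gamma,\xi)}e^\xi$ is called a \emph{shift}. It commutes with every $\psi_k$.

\begin{lemma}\label{lem:diff}
If $x$ has weight zero and class zero, then
\[
 T_x=\sum_{\gamma\in\Gamma_+}e^{-\gamma}D_\gamma ,
\]
where each $D_\gamma$ is a finite $\cA$-linear combination of shifts. The identity holds coefficientwise.
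\end{lemma}

\begin{proof}
Fix $\xi$. A finite-dimensional module or a Verma module has a finite filtration in which each quotient is either simple or has no weight $\ge\xi$. The multiplicities of the simple quotients with highest weight $\ge\xi$ are linear functions of the character. Hence so is the trace of $x$ on the weight space $\xi$.

Write $\ch V\cdot\prod_{\theta>0}(1-e^{-\theta})=\sum a_\xi e^\xi$, a finite sum. Then $\ch V=\sum a_\xi\ch\sM(\xi)$, and therefore
\[
 T_x(\ch V)=\sum_{\gamma\in\Gamma_+}e^{-\gamma}\sum_\xi\tr\big(x|\sM(\xi)_{\xi-\gamma}\big)\,a_\xi e^\xi .
\]
As $x$ has class zero, the trace on the right is the value at $\eta=\xi$ of an element of $\cB_0$. So the inner sum is an $\cA$-combination of shifts, independent of $V$, applied to $\ch V\cdot\prod(1-e^{-\theta})$. Finally, move the factors $e^{-\theta}$ to the left using $\sigma_\gamma e^{-\theta}=q^{-(\gamma,\theta)}e^{-\theta}\sigma_\gamma$.
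\end{proof}

\subsection{The state sum}

Write $\cL$ as a closed braid with the blackboard framing, directed upwards, with $n_\alpha$ strands in $\cK_\alpha$. After conjugation, the leftmost strand at the bottom belongs to $\cK_1$. Put a base point on each component at the bottom of the braid, using this strand for $\cK_1$.

A \emph{state} $s$ labels every crossing by an index $\mathbf n$, and so selects one term of \eqref{eq:PBW} in \eqref{eq:R}. At the crossing, one strand receives $F^\pm_{\mathbf n}$ and the other receives $\pi_{\mathbf n}E^\pm_{\mathbf n}$. Let $w_{s,\alpha}$ be the product of the elements received by $\cK_\alpha$, starting from its base point, with later factors on the left. Only states in which every $w_{s,\alpha}$ has weight zero contribute to the trace, and we consider only these. The \emph{offset} of an edge is the total weight received between the base point and that edge.

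Let the weight at the base point of $\cK_\alpha$ be $\xi_\alpha$. An edge of $\cK_\alpha$ with offset $\gamma$ then carries the weight $\xi_\alpha+\gamma$. The operators $\mathcal D^{\pm1}$ become scalars $v^{\pm(\xi_\alpha+\gamma,\,\xi_\beta+\gamma')}$, and the operators $K_{-2\rho}$ become scalars $v^{-(2\rho,\,\xi_\alpha+\gamma)}$. The product of all these scalars is
\[
 v^{e(\vec\xi)}\,v^{m_s+\sum_\alpha(\delta_{s,\alpha},\xi_\alpha)},\qquad
 e(\vec\xi)=\sum_{\alpha,\beta}l_{\alpha\beta}(\xi_\alpha,\xi_\beta)-\sum_\alpha n_\alpha(2\rho,\xi_\alpha).
\]
Here $m_s\in\Z$, and $\delta_{s,\alpha}$ is the signed sum, over all passages of $\cK_\alpha$ through a crossing, of the offset $\gamma'$ of the other strand in $\mathcal D^{\pm1}$. Put $x_{s,\alpha}=w_{s,\alpha}K_{\delta_{s,\alpha}}\in U_\cA$, and absorb $v^{m_s}$ into $x_{s,1}$. For arbitrary finite-dimensional colors we obtain
\begin{equation}\label{eq:state}
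 J_\cL(V_1,\dots,V_L)=\sum_s\sum_{\vec\xi}v^{e(\vec\xi)}\prod_\alpha\tr\big(x_{s,\alpha}|(V_\alpha)_{\xi_\alpha}\big).
\end{equation}
The element $x_{s,\alpha}$ acts as zero on a given finite-dimensional module as soon as one label along $\cK_\alpha$ is large enough. In particular the sum is finite.

\begin{lemma}\label{lem:even}
Every $x_{s,\alpha}$ has class zero.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:class}, the class is a sum of contributions from the passages of $\cK_\alpha$ through crossings. Each contribution is the class of the element received, plus $\gamma'$. Let $\gamma_{\rm in}$ and $\gamma_{\rm out}$ be the incoming and outgoing offsets of the other strand. Modulo $2\Gamma$, they differ by the class of $\pi_{\mathbf n}E^\pm_{\mathbf n}$.

At a positive crossing $\gamma'=\gamma_{\rm out}$, and the strand moving to the right receives $F^-_{\mathbf n}$. At a negative crossing $\gamma'=\gamma_{\rm in}$, and the strand moving to the left receives $F^+_{\mathbf n}$. In both cases, a strand moving to the right contributes $\gamma_{\rm out}$, and a strand moving to the left contributes $\gamma_{\rm in}$.

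Now travel along $\cK_\alpha$, and let $\Sigma$ be the sum of the offsets of the edges lying to our left at the same height. A move to the right adds $\gamma_{\rm out}$ to $\Sigma$, and a move to the left subtracts $\gamma_{\rm in}$. Other crossings do not change $\Sigma$, because a crossing preserves the sum of its two offsets. Passing from the top of the braid to the bottom does not change it either. So the class is the total change of $\Sigma$ around a closed curve, which is zero.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}

\subsection{The abelian partition function}

Consider the monomials $u=e^{\vec\xi}y^{\mathbf k}$ with $\vec\xi\in X^L$ and $\xi_\alpha\in d_\alpha\lambda_\alpha+\Gamma$, where $d_\alpha$ is the degree of $u$ in $y^\alpha$. Define
\[
 \langle u,u'\rangle=\sum_{\alpha,\beta}\big(l_{\alpha\beta}(\xi_\alpha,\xi'_\beta)+c_{\alpha\beta}d_\alpha d'_\beta\big).
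\]
Each summand is an integer, since $b_{\alpha\beta}\in\Z$ and $(X,\Gamma)\subset\Z$. As the form on $\Gamma$ is even,
\[
 \langle u,u\rangle\equiv\sum_\alpha b_{\alpha\alpha}d_\alpha\pmod2 .
\]
Let $F\mapsto F^\#$ be the linear map $u\mapsto(-v)^{\langle u,u\rangle}u$. Let $\ev$ be the substitution $e^{\vec\xi}\mapsto v^{-\sum n_\alpha(2\rho,\xi_\alpha)}$. It commutes with every $\psi_k$ and preserves integrality.

By the Cauchy identity,
\[
 \Omega:=\Exp\Big(\frac1z\sum_\alpha\ch V_\alpha\;p_1(y^\alpha)\Big)
 =\sum_{\vec A}\prod_\alpha\ch(S_{A^\alpha}V_\alpha)\,s_{A^\alpha}(y^\alpha/z),
\]
where the $\alpha$-th character uses the $\alpha$-th copy of $X$. Put $T_s=\bigotimes_\alpha T_{x_{s,\alpha}}$. Then \eqref{eq:W} and \eqref{eq:state} give
\begin{equation}\label{eq:Zsum}
 Z(y/z)=\sum_s\ev\big((T_s\Omega)^\#\big).
\end{equation}

Apply Lemma \ref{lem:KS} with $C_{ij}=\langle u_i,u_j\rangle$. Here the $u_i$ are the monomials $e^\xi y^\alpha_j$, with $\xi$ running over the weights of $V_\alpha$ with multiplicity. We get
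\begin{equation}\label{eq:g}
 \Omega^\#=\Exp(G/z)\qquad\text{with $G$ integral.}
\end{equation}

\subsection{Integrality of the ratio}

\begin{proposition}\label{prop:ratio}
Let $x_1,\dots,x_L\in U$ have weight zero and class zero, and let $T=\bigotimes_\alpha T_{x_\alpha}$. Then $(T\Omega)^\#/\Omega^\#$ is integral.
\end{proposition}

\begin{proof}
For $\vec\gamma\in\Gamma^L$ write $\sigma_{\vec\gamma}=\bigotimes\sigma_{\gamma_\alpha}$. Shifts commute with $\#$. The definition of $\#$ also gives
\[
 (e^{-\vec\gamma}F)^\#=v^{\langle e^{\vec\gamma},e^{\vec\gamma}\rangle}\,e^{-\vec\gamma}\,\sigma_{-l\vec\gamma}(F^\#),\qquad
 (l\vec\gamma)_\beta=\sum_\alpha l_{\alpha\beta}\gamma_\alpha .
\]
By Lemma \ref{lem:diff}, we therefore have
\begin{equation}\label{eq:expand}
 \frac{(T\Omega)^\#}{\Omega^\#}=\sum_{\vec\gamma\in\Gamma_+^L}e^{-\vec\gamma}\,\frac{D'_{\vec\gamma}\,\Omega^\#}{\Omega^\#},
\end{equation}
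where each $D'_{\vec\gamma}$ is a finite $\cA$-combination of shifts.

Let $\sigma$ be a shift. It multiplies each monomial of $G$ by an integer power of $q$, and $z$ divides $q^k-1$. Hence $(\sigma G-G)/z$ is integral. By \eqref{eq:g} and Lemma \ref{lem:exp}, so is
\[
 \sigma\Omega^\#/\Omega^\#=\Exp\big((\sigma G-G)/z\big).
\]
In each degree in $y$, the support of this series lies in a finite set independent of $\sigma$. So every monomial $e^{\vec\xi}y^{\mathbf k}$ occurs in only finitely many terms on the right of \eqref{eq:expand}, and its coefficient lies in $\cA$.

On the left of \eqref{eq:expand}, numerator and denominator belong to $\Q(v)[X^L][[y]]$, and the denominator has constant term $1$. So only finitely many $\vec\xi$ occur for each $\mathbf k$. This proves the claim.
\end{proof}

By Lemma \ref{lem:even}, the proposition applies to every $T_s$. Up to a given degree in $y$, the series $T_s\Omega$ vanishes for all but finitely many $s$. Thus \eqref{eq:Zsum} becomes
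\[
 Z(y/z)=\ev(\Omega^\#)\cdot H,\qquad H\in\cA[[y]].
\]
The constant term of $H$ is $1$. By \eqref{eq:Logy} and Lemma \ref{lem:exp},
\begin{equation}\label{eq:split}
 \sum_{\vec B}P_{\vec B}\,s_{\vec B}(y)=\frac{\ev G}{z}+\Log H,\qquad \ev G,\ \Log H\in\cA[[y]].
\end{equation}
The Schur functions are a $\Z$-basis of the symmetric functions, so $zP_{\vec B}\in\cA$.

\subsection{The residue}

By \eqref{eq:split}, the value of $zP_{\vec B}$ at $v=1$ is determined by $\Omega^\#$. In formula \eqref{eq:mayer} of the Appendix, each vertex has a simple pole at $v=1$ and each edge vanishes there. So only trees contribute to the residue. An edge $\{i,j\}$ contributes
\[
 k_ik_j\big(l_{\alpha_i\alpha_j}(\xi_i,\xi_j)+c_{\alpha_i\alpha_j}\big),
\]
where $\xi_i$ runs over the weights of $V_{\alpha_i}$. The weights of a module sum to zero. Summing over the weight at a leaf therefore kills the first term and gives a factor $\dim V_{\alpha_i}$. Removing the leaves one at a time, we obtain
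\begin{equation}\label{eq:res}
\begin{gathered}
 \sum_{\vec B}(zP_{\vec B})\big|_{v=1}\,s_{\vec B}(y)=\sum_{k\ge1}\frac{\mob(k)}{k^2}\,\psi_k\Psi,\\
 \Psi=\sum_{n\ge1}\frac1{n!}\sum_{\substack{\alpha_1,\dots,\alpha_n\\k_1,\dots,k_n\ge1}}
 \Big(\prod_{i=1}^n\frac{(-1)^{b_{\alpha_i\alpha_i}k_i}\dim V_{\alpha_i}}{k_i^2}\,p_{k_i}(y^{\alpha_i})\Big)
 \sum_{\mathsf T}\prod_{\{i,j\}\in\mathsf T}c_{\alpha_i\alpha_j}k_ik_j ,
\end{gathered}
\end{equation}
where $\mathsf T$ runs over the trees on $\{1,\dots,n\}$.

If $c=0$ and all $b_{\alpha\alpha}$ are even, only $n=1$ contributes, and the first line of \eqref{eq:res} equals $\sum_\alpha\dim V_\alpha\,p_1(y^\alpha)$. So the terms of $\ev G$ of degree at least two vanish at $v=1$.

They also vanish at $v=-1$. Indeed, the terms of degree $\vec d$ in $\ev(\Omega^\#)$ have coefficients in $v^{\epsilon(\vec d)}\Q(q)$, where
\[
 \epsilon(\vec d)=\sum_\alpha d_\alpha\big(1+b_{\alpha\alpha}+n_\alpha(2\rho,\lambda_\alpha)\big).
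\]
Since $\epsilon$ is linear, $\Log$ preserves this property. These terms of $\ev G$ are thus divisible by $z$, and Theorem \ref{thm:1} follows. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:pf2}

\subsection{Approximation by characters}

Assume $l_{1\beta}=c_{1\beta}=0$ for all $\beta$. Let $y'=(y^2,\dots,y^L)$, and let $\Omega'$ be the series $\Omega$ formed from the components $\cK_2,\dots,\cK_L$. Let $Z_\lambda(y'/z)$ be the partition function of these components, with $\cK_1$ present and given the fixed color $V(\lambda)$. Fix a monomial in $y'$, and let $u(\lambda)$ be its coefficient in
\[
 \frac{Z_\lambda(y'/z)}{\dim_qV(\lambda)\cdot\ev(\Omega'^\#)} .
\]

\begin{lemma}\label{lem:approx}
We have $u(\lambda)\in\cA$. For every finite product $\pi$ of elements $[n]$, there are finitely many $a_\gamma\in\Q[v^{\pm1}]$, indexed by dominant $\gamma\in\Gamma$, such that for all dominant $\lambda$
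\[
 u(\lambda)\equiv\sum_\gamma a_\gamma\ch_\gamma(q^{\lambda+\rho})\pmod{\pi\,\Q[v^{\pm1}]}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: truncation.} The strands of $\cK_1$ are permuted by an $n_1$-cycle, so $n_1-1\equiv l_{11}=0\pmod 2$. Hence $x_s:=x_{s,1}K_{-2(n_1-1)\rho}$ has class zero.

Repeat the derivation of \eqref{eq:state} with the leftmost strand left open, and apply Proposition \ref{prop:ratio} to the components $2,\dots,L$. We find elements $h_s\in\cA$, independent of $\lambda$, such that $\sum_sh_sx_s$ acts on $V(\lambda)$ as the scalar $u(\lambda)$. Only finitely many terms act non-trivially, and they preserve the lattice $U_\cA m_\lambda$ generated by a highest weight vector. So $u(\lambda)\in\cA$.

Among the states with $h_s\ne0$, all labels are bounded except those at self-crossings of $\cK_1$. If such a crossing has label $\mathbf n$, then $x_s\in\pi_{\mathbf n}U_\cA$. Since $\pi$ divides all but finitely many $\pi_{\mathbf n}$, all but finitely many $h_sx_s$ lie in $\pi U_\cA$. Let $x$ be the sum of the others. It has weight zero and class zero, and for every dominant $\lambda$ it acts on $U_\cA m_\lambda$ as $u(\lambda)$ modulo $\pi$.

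\emph{Step 2: Weyl invariance.} Let $\phi_{i,k}\in\cB_0$ be the eigenvalue of $x$ on $F_i^{(k)}m\in\sM$, and let $\phi$ be its eigenvalue on $m$. By Step 1,
\[
 \phi_{i,k}(\lambda)\equiv u(\lambda)\equiv\phi(\lambda)\pmod{\pi\cA}
\]
whenever $\lambda$ is dominant and $(\lambda,\gamma_i^\vee)\ge k$. For any $\xi\in X$, the sequence $j\mapsto(\phi_{i,k}-\phi)(\xi+j\rho)$ satisfies a linear recurrence over $\cA$ whose first and last coefficients are units. It vanishes modulo $\pi$ for large $j$, hence for all $j$. So $\phi_{i,k}(\xi)\equiv\phi(\xi)$ on all of $X$.

Write $w\cdot\xi=w(\xi+\rho)-\rho$. If $k=(\xi+\rho,\gamma_i^\vee)\ge0$, then $F_i^{(k)}m$ is a highest weight vector in $\sM(\xi)$ of weight $s_i\cdot\xi$. Thus $\phi_{i,k}(\xi)=\phi(s_i\cdot\xi)$. One of $\xi$ and $s_i\cdot\xi$ always satisfies the condition on $k$. It follows that
\[
 \phi(w\cdot\xi)\equiv\phi(\xi)\pmod{\pi\cA}\qquad(w\in\mathsf W,\ \xi\in X).
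\]

\emph{Step 3: averaging.} We have $\phi(\xi)=F(q^{\xi+\rho})$ for some $F\in\cA[\Gamma]$. By Step 2, replacing $F$ by its average over $\mathsf W$ does not change these values modulo $\pi\Q[v^{\pm1}]$. The average is a combination of the characters $\ch_\gamma$ with $\gamma\in\Gamma$.
\end{proof}

\subsection{Integrality}

\begin{proposition}\label{prop:intval}
Let $F=\sum_\lambda F_\lambda\ch_\lambda$ be a finite sum with $F_\lambda\in\cA'$. Suppose that $F(q^{\gamma+\rho})\in\cA$ for all $\gamma\in\Gamma$. Then $\sum_\lambda F_\lambda\dim_qV(\lambda)\,u(\lambda)\in\cA$.
\end{proposition}

\begin{proof}
The sum lies in $\cA'$. Choose $\pi$ with $\pi F_\lambda\in\cA$ for all $\lambda$. The Weyl character formula gives
\[
 \dim_qV(\lambda)\,\ch_\gamma(q^{\lambda+\rho})=\dim_qV(\gamma)\,\ch_\lambda(q^{\gamma+\rho}).
\]
By Lemma \ref{lem:approx}, the sum therefore differs from $\sum_\gamma a_\gamma\dim_qV(\gamma)F(q^{\gamma+\rho})$ by an element of $\Q[v^{\pm1}]$. So it lies in $\Q[v^{\pm1}]$, and \eqref{eq:gauss} applies.
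\end{proof}

Let $\gamma\in\Gamma$. The difference $\ch_{\lambda_1}(q^{\gamma+\rho})-\dim_qV_1$ lies in $v^{(2\rho,\lambda_1)}\Z[q^{\pm1}]$. It vanishes at $q=1$. So does its derivative, because the weights of $V_1$ sum to zero. It is therefore divisible by $z^2$. By Lemma \ref{lem:exp}, every coefficient of
\[
 \Exp\big(z^{-2}(\ch V_1-\dim_qV_1)\,p_1(y^1)\big)
\]
satisfies the hypotheses of Proposition \ref{prop:intval}. Using the Cauchy identity on the first component, we conclude that
\[
 Z(y^1/z^2,\,y'/z)=\Exp\big(z^{-2}\dim_qV_1\,p_1(y^1)\big)\cdot\ev(\Omega'^\#)\cdot H,
\]
where $H\in\cA[[y]]$ has constant term $1$.

Now take $\Log$. The left side becomes $\sum\widehat P_{\vec B}s_{\vec B}(y)$. On the right, the first factor contributes only in degree one, the second does not involve $y^1$, and $\Log H$ is integral. This proves Theorem \ref{thm:2}. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:pf3}

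In this section $t$ is an independent variable, and $\deg$ denotes the order of growth at $v=\infty$.

\subsection{Hecke algebra and cabling}

The Hecke algebra has generators $g_i$ with $(g_i-v)(g_i+v^{-1})=0$. Let $\zeta^\nu$ be its irreducible characters. Let $\beta_{\vec d}$ be the braid obtained by replacing each strand of $\cK_\alpha$ by $d_\alpha=|A^\alpha|$ parallel strands. Let $e_{\vec A}$ be the product of minimal idempotents $e_{A^\alpha}$, one on each of these cables. The cabling formula of Lin and Zheng \cite[Theorem 4.3]{LZ} gives, up to a sign and a power of $t^{1/2}$,
\begin{equation}\label{eq:LZ}
 W_{\vec A}=v^{\sum_\alpha\kappa_{A^\alpha}(l_{\alpha\alpha}-w^+_{\alpha\alpha}+w^-_{\alpha\alpha})}
 \sum_{|\nu|=\sum n_\alpha d_\alpha}\zeta^\nu(\beta_{\vec d}\,e_{\vec A})\,s^*_\nu .
\end{equation}
Here $s^*_\nu$ is $s_\nu$ evaluated at $p_k=(t^{k/2}-t^{-k/2})/[k]$, so $\deg s_\nu^*\le-|\nu|$.

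For real $v>1$, the irreducible representations have orthonormal bases in which the $g_i$ are real symmetric matrices \cite{Wen}. We choose the $e_A$ to be the diagonal matrix units for these bases. They are self-adjoint and defined over $\Q(v)$.

Let $\sigma$ be the positive crossing of two cables carrying $e_A$ and $e_B$. Its adjoint is the reversed braid word. So $\sigma^*\sigma$ is the full twist of the two cables together, divided by their separate full twists. The full twist acts on the representation $\nu$ by $v^{\kappa_\nu}$. Hence the singular values of $\sigma$ on the image of $e_A\otimes e_B$ are among the numbers $v^{(\kappa_\nu-\kappa_A-\kappa_B)/2}$, where $s_\nu$ occurs in $s_As_B$.

Such a $\nu$ satisfies $\nu\le A+B$ and $\nu^t\le A^t+B^t$ in the dominance order, and $\kappa$ is increasing in this order. Consequently
\[
 -A^t\cdot B^t\le\tfrac12(\kappa_\nu-\kappa_A-\kappa_B)\le A\cdot B .
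\]
On the images of the idempotents, a positive cabled crossing thus has norm at most $v^{A\cdot B}$, and a negative one has norm at most $v^{A^t\cdot B^t}$. The idempotents slide through the crossings, so these bounds multiply along the braid. Letting $v\to\infty$ in \eqref{eq:LZ}, we get
\begin{equation}\label{eq:degW}
 \deg W_{\vec A}\le\sum_{\alpha\le\beta}\Big(r^+_{\alpha\beta}\,A^\alpha\cdot A^\beta+r^-_{\alpha\beta}\,(A^\alpha)^t\cdot(A^\beta)^t\Big)-\sum_\alpha n_\alpha d_\alpha .
\end{equation}

\subsection{The genus bound}

Let $|A|=d$ and $|B|=d'$. The numbers $A\cdot B$ and $A^t\cdot B^t$ count the pairs consisting of a box of $A$ and a box of $B$ in the same row and in the same column, respectively. Each is at most $dd'$, and their sum is at most $dd'+\min(d,d')$. For $r^\pm\ge0$ it follows that
\[
 r^+A\cdot B+r^-A^t\cdot B^t\le\max(r^+,r^-)\,dd'+\min(r^+,r^-)\min(d,d').
\]
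A negative $r^\pm$ occurs in \eqref{eq:degW} only for $\alpha=\beta$, and then the other one is positive. In that case $A=B$, and the inequality still holds because $A\cdot A$ and $A^t\cdot A^t$ both lie between $d$ and $d^2$.

Since $\deg s_A(y/z)\le-|A|$, the part of $Z(y/z)$ of degree $\vec d$ in $y$ has $\deg\le\Phi(\vec d)$. The function $\Phi$ is superadditive: it is a linear function plus a non-negative combination of the functions $d_\alpha d_\beta$ and $\min(d_\alpha,d_\beta)$. So the bound is preserved by products and by the $\psi_k$, and hence by $\Log$. Thus $\deg P_{\vec B}\le\Phi(\vec d)$, which is the first assertion.

\subsection{Equality}

Assume the hypotheses of the second assertion. The framed $\vec d$-cable of $\cL$ is obtained from $\beta_{\vec d}$ by inserting $l_{\alpha\alpha}-w^+_{\alpha\alpha}$ positive full twists in the $\alpha$-th cable. It is a connected positive closed braid diagram, with $n=\sum n_\alpha d_\alpha$ strands and
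\[
 w=\sum_{\alpha\le\beta}w^+_{\alpha\beta}d_\alpha d_\beta+\sum_\alpha(l_{\alpha\alpha}-w^+_{\alpha\alpha})d_\alpha(d_\alpha-1)
\]
crossings. Note that $\Phi(\vec d)=w-n-\sum d_\alpha$.

Consider the coefficient of $\prod_\alpha y_1^\alpha\cdots y^\alpha_{d_\alpha}$ in \eqref{eq:Logy}. Up to a sign and a power of $t^{1/2}$, it is $z^{-\sum d_\alpha}$ times the sum of two terms. The first is the unreduced HOMFLY-PT polynomial of the cable. The second is a combination of products of such polynomials, taken over the splittings of the cable into two or more sublinks.

The unreduced polynomial of a closed braid has degree at most the number of crossings minus the number of strands \cite{Mor}, with equality for connected positive diagrams \cite{Cro}. So the first term has degree $w-n$. Every splitting loses a crossing, because the diagram is connected, so the second term has smaller degree. Hence some $P_{\vec B}$ has degree $\Phi(\vec d)$. This completes the proof of Theorem \ref{thm:3}. \qed

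\begin{remark}\label{rem:alt}
For a zero-framed knot, the bound reads
\[
 2g-2\le\max(w^+,w^-)\,d^2+\big(\min(w^+,w^-)-n-1\big)\,d .
\]
If the closed braid is a reduced alternating diagram, the coefficient of $d^2$ cannot be lowered. Suppose that $2g\le Cd^2+O(d)$ for all non-zero $N_{B;g,Q}$, with $C\ge0$. By \eqref{eq:LZ} we also have $|Q|=O(d)$. Applying $\Exp$, we see that all exponents of $v$ in the colored Jones polynomial $W_{(d)}(q,q^2)$ have absolute value at most $Cd^2+O(d)$. But the largest absolute value is $\max(w^+,w^-)d^2+O(d)$, by the degree formula for adequate diagrams \cite[Lemma 5.4]{Lic} applied to the parallels of the knot.
\end{remark}

\section{Concluding Remarks and Future Research}

Three questions are not settled here.

First, Theorem \ref{thm:1} treats one Lie algebra at a time. The genus expansion \eqref{eq:N} requires the rank to be a variable, and we have no counterpart of it for the exceptional algebras.

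Second, we do not know for which links a second factor $M_{AB}$ can be removed on several components at once.

Third, Theorem \ref{thm:3} does not determine the maximal genus for every zero-framed knot. We also do not know whether the bound holds for arbitrary diagrams, with $n$ the number of Seifert circles. For knots, this would give the exact quadratic growth rate in the whole alternating case.

\appendix
\section{Appendix}

We prove Lemma \ref{lem:KS}. For a detailed study of such series near roots of unity, see \cite{GSWZ}.

Start from $\Omega=\exp\sum_{i,k}u_i^k/(k[k])$. Expand the exponential, apply the twist, and write each cross term as $q^{C_{ij}kk'}=1+(q^{C_{ij}kk'}-1)$. The exponential formula for graphs gives
\begin{equation}\label{eq:mayer}
 F:=\log\Omega^\#=\sum_{n\ge1}\frac1{n!}\sum_{\substack{i_1,\dots,i_n\\k_1,\dots,k_n}}
 \prod_{a=1}^n\frac{(-v)^{C_{i_ai_a}k_a^2}\,u_{i_a}^{k_a}}{k_a[k_a]}
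 \sum_{\mathsf G}\prod_{\{a,b\}\in\mathsf G}\big(q^{C_{i_ai_b}k_ak_b}-1\big),
\end{equation}
where $\mathsf G$ runs over the connected graphs on $\{1,\dots,n\}$.

Let $\zeta$ be a root of unity and let $m$ be the order of $\zeta^2$. Call a vertex $a$ \emph{polar} if $m\mid k_a$. At $v=\zeta$, each polar vertex has a simple pole, the other vertices are regular, and every edge meeting a polar vertex vanishes.

If some vertex is not polar, root a spanning tree there. Each polar vertex is then compensated by its edge towards the root, so the term is regular. If all vertices are polar, the pole is at most simple, and it occurs only for trees. In particular, $F$ and $\Log\Omega^\#$ have at most simple poles at $v=\pm1$.

Now compare a polar tree in $F$, with $k_a=mk'_a$, to the corresponding tree in $\psi_mF$. We have $(-\zeta)^{m^2}=-\zeta^m$: for odd $m$ because $\zeta^m=\pm1$, and for even $m$ because $\zeta^m=-1$. So at $v=\zeta$ the ratio of the vertex factors is $1/m$, and the ratio of the non-zero edge factors is $m$. A tree has one more vertex than edges. Hence $F-\frac1m\psi_mF$ is regular at $\zeta$.

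Apply this at $\zeta^k$, whose square has order $m/\gcd(k,m)$. It shows that $\frac1k\psi_kF$ has the same polar part at $\zeta$ as $\frac1j\psi_jF$, where $j=\operatorname{lcm}(k,m)$. If $m>1$, choose a prime $p\mid m$. In
\[
 \Log\Omega^\#=\sum_k\frac{\mob(k)}k\,\psi_kF,
\]
the polar parts of the terms $k$ and $pk$ cancel for every $k$ prime to $p$. So $\Log\Omega^\#$ is regular at $\zeta$.

By Lemma \ref{lem:exp}, the coefficients of $z\Log\Omega^\#$ lie in $\cA'$. We have shown that they have no poles at roots of unity. By \eqref{eq:gauss}, they lie in $\cA$. \qed

\begin{thebibliography}{GSWZ}
\small
\bibitem[BG]{BG} A. Beliakova, E. Gorsky, \emph{Cyclotomic expansions for $\mathfrak{gl}_N$ link invariants via interpolation Macdonald polynomials}, Selecta Math. 30 (2024).
\bibitem[CC]{CC} L. Chen, Q. Chen, \emph{Orthogonal quantum group invariants of links}, arXiv:1007.1656.
\bibitem[CLPZ]{CLPZ} Q. Chen, K. Liu, P. Peng, S. Zhu, \emph{Congruent skein relations for colored HOMFLY-PT invariants and colored Jones polynomials}, arXiv:1402.3571.
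\bibitem[Cro]{Cro} P. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. 39 (1989), 535--552.
\bibitem[GSWZ]{GSWZ} S. Garoufalidis, P. Scholze, C. Wheeler, D. Zagier, \emph{The Habiro ring of a number field}, arXiv:2412.04241.
\bibitem[GW]{GW} S. Garoufalidis, C. Wheeler, \emph{A lift of the colored Jones polynomial of a knot}, arXiv:2603.01619.
\bibitem[Hab]{Hab} K. Habiro, \emph{A unified Witten-Reshetikhin-Turaev invariant for integral homology spheres}, Invent. Math. 171 (2008), 1--81.
\bibitem[HL]{HL} K. Habiro, T. T. Q. L\^e, \emph{Unified quantum invariants for integral homology spheres associated with simple Lie algebras}, Geom. Topol. 20 (2016), 2687--2835.
\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Lectures on Quantum Groups}, Amer. Math. Soc., 1996.
\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson-Thomas invariants}, Commun. Number Theory Phys. 5 (2011), 231--352.
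\bibitem[LM]{LM} J. M. F. Labastida, M. Mari\~no, \emph{A new point of view in the theory of knot and link invariants}, J. Knot Theory Ramifications 11 (2002), 173--197.
\bibitem[LMV]{LMV} J. M. F. Labastida, M. Mari\~no, C. Vafa, \emph{Knots, links and branes at large $N$}, JHEP 11 (2000), 007.
\bibitem[Le]{Le} T. T. Q. L\^e, \emph{Integrality and symmetry of quantum link invariants}, Duke Math. J. 102 (2000), 273--306.
\bibitem[Lic]{Lic} W. B. R. Lickorish, \emph{An Introduction to Knot Theory}, Springer, 1997.
\bibitem[LZ]{LZ} X.-S. Lin, H. Zheng, \emph{On the Hecke algebras and the colored HOMFLY polynomial}, Trans. Amer. Math. Soc. 362 (2010), 1--18.
\bibitem[LP]{LP} K. Liu, P. Peng, \emph{Proof of the Labastida-Mari\~no-Ooguri-Vafa conjecture}, J. Differential Geom. 85 (2010), 479--525; arXiv:0704.1526.
\bibitem[LPZ]{LPZ} K. Liu, P. Peng, S. Zhu, \emph{A proof of the framed LMOV conjecture for links}, arXiv:2610.18618.
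\bibitem[Lus]{Lus} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem[Mar]{Mar} M. Mari\~no, \emph{String theory and the Kauffman polynomial}, arXiv:0904.1088.
\bibitem[MV]{MV} M. Mari\~no, C. Vafa, \emph{Framed knots at large $N$}, Contemp. Math. 310 (2002), 185--204.
\bibitem[Mor]{Mor} H. R. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 107--109.
\bibitem[OV]{OV} H. Ooguri, C. Vafa, \emph{Knot invariants and topological strings}, Nuclear Phys. B 577 (2000), 419--438.
\bibitem[RT]{RT} N. Reshetikhin, V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990), 1--26.
\bibitem[Roz]{Roz} L. Rozansky, \emph{The universal $R$-matrix, Burau representation, and the Melvin-Morton expansion of the colored Jones polynomial}, Adv. Math. 134 (1998), 1--31.
\bibitem[vdV]{vdV} R. van der Veen, \emph{The degree of the colored HOMFLY polynomial}, arXiv:1501.00123.
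\bibitem[Wen]{Wen} H. Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. 92 (1988), 349--383.
\end{thebibliography}

\end{document}
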